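\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\lgc}[1]{\mbox{\textbf{#1}}}
\newcommand{\fo}[1]{\mbox{\textbf{#1}$\forall$}}
\newcommand{\limp}{\Rightarrow}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\epf}{\ $\Box$\medskip}
\newcommand{\sy}[1]{\mathit{#1}}
\newcommand{\st}{\mathrm{st}}

\title{\textbf{First-Order Abelian, \L ukasiewicz, Product and Basic Logics Have No Analytic Calculi}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the analytic proof theory of abelian logic \lgc{A}, \L ukasiewicz logic \lgc{\L}, product logic \lgc{P} and H\'ajek's basic logic \lgc{BL} does not extend to their axiomatic first-order versions. In any complete calculus given by finitely many sound rule schemata, there are existential theorems whose proofs need arbitrarily many quantifier alternations, and no computable function of the theorem bounds the number. For axiomatic extensions of \lgc{BL} we obtain a dichotomy: subformulae suffice if the logic is $n$-potent for some $n$, and otherwise there is no computable bound. For \lgc{\L} we also determine the cost of eliminating cuts approximately. The Herbrand disjunctions approximating an existential theorem to within $1/n$ have size elementary in $n$, and no single elementary function bounds them all.
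\end{abstract}

\section{Introduction}

The fuzzy logics of H\'ajek's monograph \cite{Haj} come in pairs. Each of \L ukasiewicz logic \lgc{\L}, G\"odel logic \lgc{G}, product logic \lgc{P} and basic logic \lgc{BL} has a propositional part \lgc{L} and a first-order extension \fo{L}. The latter is complete for \emph{safe} structures, which take values in a chain containing all the infima and suprema needed to evaluate formulae. The same construction applies to the logic \lgc{MTL} of left-continuous t-norms and to abelian logic \lgc{A}. As the first-order \L ukasiewicz sentences valid over $[0,1]$ are not recursively enumerable \cite{Sca}, it is the logics \fo{L} for which one can hope to have a finitary proof theory.

At the propositional level such a theory exists. Metcalfe, Olivetti and Gabbay \cite{MOG} gave analytic calculi \lgc{GA} and \lgc{G\L} for \lgc{A} and \lgc{\L}, and asked for similar systems for \lgc{P} and \lgc{BL}. These followed in \cite{MOGP} and, with relational hypersequents, in \cite{BoM}; see \cite{Book} for a general account. Adding quantifier rules yields cut-free calculi for \fo{G} \cite{BZ} and \fo{MTL} \cite{BCM}. For \lgc{\L} the same step was taken by Baaz and Metcalfe \cite{BM}. Their calculus \fo{G\L} proves exactly the theorems of \fo{\L} when cut is present. Without cut it misses some theorems, although it proves approximations to all of them \cite{BM,Wei}. Gerasimov's calculi \cite{Ger} prove the same \L ukasiewicz sentences as cut-free \fo{G\L}. No analytic calculus has been found for \fo{A}, \fo{\L}, \fo{P} or \fo{BL}.

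We prove that there is none, even if ``analytic'' is understood very liberally. Measure a formula by its number of quantifier alternations, its \emph{rank}. Our results are as follows.
\begin{enumerate}
\item No calculus given by finitely many sound rule schemata proves all theorems of \fo{A}, \fo{\L}, \fo{P} or \fo{BL} using formulae of computably bounded rank. This fails already for theorems of rank $1$ (Theorem \ref{main}).
\item For an axiomatic extension \lgc{L} of \lgc{BL}, either every theorem of \fo{L} has a proof built from its own subformulae, or the conclusion of (1) holds. The first case occurs exactly when \lgc{L} is $n$-potent for some $n$ (Theorem \ref{dich}).
\item The approximate Herbrand disjunctions of an existential theorem of \fo{\L} grow at an elementary rate, and each elementary rate is exceeded by some theorem (Theorem \ref{rates}).
\end{enumerate}

The closest earlier work concerns \emph{supersoundness}, the property that a theorem is true in every structure, safe or not, in which its value is defined. H\'ajek, Paris and Shepherdson \cite{HPS} showed that \fo{\L} and \fo{P} are not supersound (see also \cite{HS}). Bianchi and Montagna \cite{BiM} showed that an extension of \lgc{BL} has a supersound first-order version iff it is $n$-potent for some $n$. So the dividing line in (2) is theirs, and the positive half of (2) rests on their completion argument. Failure of supersoundness shows that some theorem depends on a formula other than its subformulae. This leaves open that the defect can be repaired by adding rules or by widening the notion of subformula, as the single sequent calculi of \cite{MOG} already do. Result (1) excludes such repairs.

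Our approach is to find classical \emph{induction} inside these logics. If a truth value increases by a fixed step along a relation, then the existence of suprema forbids a definable set in which one can always take another step. That induction may need non-analytic formulae is familiar from arithmetic \cite{HW}. Our main task is to build a structure containing such a set, hidden so well that every many-valued formula of low rank still has a value.

Section 2 fixes the logics and Section 3 relates them to induction. Section 4 constructs the countermodels. Section 5 derives (1) and (2), and Section 6 proves (3).

\section{Background}

\subsection{Preliminaries}

A \emph{commutative residuated lattice} $\langle C,\land,\lor,\cdot,\to,e\rangle$ is a lattice with a commutative monoid operation $\cdot$, with unit $e$, such that $ab\le c$ iff $a\le b\to c$.

\begin{definition}[Logic, \lgc{L}-Chain]
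A logic \lgc{L} is given by a variety of commutative residuated lattices, possibly with further constants, all of whose members are subdirect products of chains. These chains are the \lgc{L}-chains. The theorems of \lgc{L} are the formulae whose value is always at least $e$.
\end{definition}

The \lgc{A}-chains are the totally ordered abelian groups. The \lgc{MTL}-chains have top $e$ and bottom $\bot$, and the \lgc{BL}-chains are those which also satisfy $a\land b=b(b\to a)$. The logics \lgc{\L}, \lgc{G} and \lgc{P} extend \lgc{BL}. The variety for \lgc{\L} is generated by $[0,1]$ with $a\cdot b=\max(0,a+b-1)$ and $a\to b=\min(1,1-a+b)$.

\begin{definition}[Inductive Logic]
\lgc{L} is $n$-potent if $a^{n+1}=a^n$ for all $a\le e$ in all \lgc{L}-chains. \lgc{L} is inductive if it is not $n$-potent for any $n$, and all elements $a,b,c,d\le e$ of an \lgc{L}-chain satisfy:
\[
(*)\qquad\mbox{if } a\le b \mbox{ and } bc\le bd \mbox{ then } ac\le ad.
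\]
\end{definition}

Condition $(*)$ holds in \lgc{BL}-chains, since $a=b(b\to a)$ when $a\le b$. It also holds if every element other than a bottom can be cancelled. Hence \lgc{A}, \lgc{\L}, \lgc{P} and \lgc{BL} are inductive. So are the cancellative extension $\mathbf{\Pi MTL}$ of \lgc{MTL}, and every extension of \lgc{BL} that is not $n$-potent for any $n$.

\subsection{First-Order Logics}

We use a language without equality, with countably many predicate and function symbols of each arity. Formulae that differ only in their bound variables are identified.

\begin{definition}[Rank]
$\Sigma_0=\Pi_0$ is the set of quantifier-free formulae. $\Sigma_{k+1}$ and $\Pi_{k+1}$ are the least sets containing $\Sigma_k\cup\Pi_k$ such that: (1) both are closed under $\land$, $\lor$ and $\cdot$; (2) $\Sigma_{k+1}$ is closed under $\exists$ and $\Pi_{k+1}$ under $\forall$; (3) if $A\in\Pi_{k+1}$ and $B\in\Sigma_{k+1}$ then $A\to B\in\Sigma_{k+1}$ and $B\to A\in\Pi_{k+1}$. The rank of $A$ is the least $k$ with $A\in\Sigma_k\cup\Pi_k$.
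\end{definition}

Taking subformulae and substituting terms do not increase rank. A propositional combination of formulae of rank at most $k$ lies in $\Sigma_{k+1}\cap\Pi_{k+1}$.

An \emph{\lgc{L}-structure} $M$ consists of a non-empty domain, also written $M$, an \lgc{L}-chain $C$, and interpretations of function symbols as operations on $M$ and of predicate symbols as $C$-valued functions. Connectives are evaluated in $C$, and $\forall$ and $\exists$ as infimum and supremum.

\begin{definition}[Safe, Witnessed]
A formula is defined in $M$ if all the infima and suprema needed to evaluate it exist in $C$, under all assignments. It is true in $M$ if moreover its value is always at least $e$. $M$ is safe if all formulae are defined, and $k$-safe if all formulae of rank at most $k$ are defined. $M$ is $k$-witnessed if it is $k$-safe and the infima and suprema for these formulae are attained.
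\end{definition}

\begin{definition}[\fo{HL}]
The axioms of \fo{HL} are the instances of theorems of \lgc{L}, together with $\forall xA(x)\to A(t)$ and $A(t)\to\exists xA(x)$. Its rules are as follows, where the variable $a$ is not free in the conclusion:
\[
\frac{A\quad A\to B}{B}\qquad\frac{A\quad B}{A\land B}\qquad
\frac{G\lor(B\to A(a))}{G\lor(B\to\forall xA(x))}\qquad
\frac{G\lor(A(a)\to B)}{G\lor(\exists xA(x)\to B)}
\]
The theorems of \fo{L} are the sentences provable in \fo{HL}.
\end{definition}

Each rule preserves truth in any structure in which its premises and conclusion are defined. Completeness is proved by Henkin's method \cite{Haj,CN}. We recall the argument because we need a restricted form.

\begin{proposition}\label{henkin}
Let $\Phi$ be a set of formulae closed under subformulae and substitution of terms. Suppose the sentence $F\in\Phi$ has no \fo{HL}-proof consisting of propositional combinations of members of $\Phi$. Then there is an \lgc{L}-structure in which all members of $\Phi$ are defined and $F$ is not true.
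\end{proposition}
\pf Here ``provable'' refers to such restricted proofs. The propositional combinations of members of $\Phi$, modulo provable equivalence, form an algebra $\Lambda$ in the variety of \lgc{L}. A formula is provable iff its class is at least $e$.

List all pairs $(B,Q)$ where $B$ is such a combination and $Q\in\Phi$ begins with a quantifier. Let $G_0=F$. Suppose the $i$th pair has $Q=\forall xA(x)$. If $G_i\lor(B\to Q)$ is provable, let $G_{i+1}=G_i$. Otherwise let $G_{i+1}=G_i\lor(B\to A(a))$ with $a$ fresh. Treat $\exists$ dually. By the quantifier rules no $G_i$ is provable, so each is sent below $e$ by a homomorphism from $\Lambda$ to a chain. The $G_i$ increase, so an ultraproduct gives a homomorphism $v$ from $\Lambda$ onto a chain $C$ with $v(G_i)<e$ for all $i$.

The element $v(\forall xA(x))$ is a lower bound of the $v(A(t))$. If $v(B)$ is any lower bound, then the second case did not occur for $(B,\forall xA(x))$. So $G_i\lor(B\to\forall xA(x))$ is provable for some $i$, and $v(B)\le v(\forall xA(x))$. Thus $v(\forall xA(x))$ is the infimum, and dually for $\exists$. Take the terms as domain, and evaluate the atoms in $\Phi$ by $v$ and all others as $e$. By induction, each $A\in\Phi$ has value $v(A\sigma)$ under the assignment $\sigma$.\epf

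Taking all formulae for $\Phi$, the theorems of \fo{L} are the sentences true in all safe \lgc{L}-structures. So for extensions of \lgc{BL} they are the theorems of H\'ajek's systems.

\section{Relating \fo{L} and Induction}

We work below $e$, using the positive implication $A\limp B=(A\to B)\land e$ of \cite{MOG}. In the formulae constructed in this section, every atom $X$ abbreviates $X\land e$. For extensions of \lgc{MTL} these conventions change nothing.

Let $T=\forall\bar x\,\theta$ be a \emph{classical} sentence, with $\theta$ quantifier-free, in a finite signature containing a binary predicate $S$. For each predicate $R$ of this signature take two new predicates $R^+$ and $R^-$. Also take a unary predicate $P$ and propositional variables $p,q$. For a classical formula $\psi$, obtain $\psi^\dagger$ by putting $\psi$ in negation normal form and replacing the literals $R(\bar t)$ and $\lnot R(\bar t)$ by $R^+(\bar t)$ and $R^-(\bar t)$. So $\psi^\dagger$ uses only $\land$, $\lor$, $\forall$ and $\exists$.

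\begin{definition}[$\varphi_T$]
Let $\beta$ be the conjunction ($\land$) of the following formulae, where $R$ ranges over the predicates of $T$:
\[
\begin{array}{llll}
(\beta1)&\theta^\dagger&(\beta4)&p\limp q\\
(\beta2)&R^+(\bar y)\lor R^-(\bar y)&(\beta5)&p\limp P(x)\\
(\beta3)&(R^+(\bar y)\land R^-(\bar y))\limp p\qquad&(\beta6)&(S^+(x,y)\cdot P(x))\limp(P(y)\cdot q)
\end{array}
\]
Let $\alpha$ be the universal closure of $\beta$, and let $\varphi_T=(\alpha^5\cdot p)\limp(p\cdot q)$.
\end{definition}

Note that $\varphi_T\in\Sigma_1$. Call a subset $J$ of a classical structure \emph{endless} if it is non-empty and for every $d\in J$ there is $d'\in J$ with $S(d,d')$.

\begin{theorem}[Induction]\label{ind}
Let \lgc{L} satisfy $(*)$. If some classical formula $\psi(x)$ defines an endless set in every model of $T$, then $\varphi_T$ is a theorem of \fo{L}.
\end{theorem}
\pf Take a safe structure and let $a$ be the value of $\alpha$. We write formulae for their values, all of which are at most $e$. We must show $a^5p\le pq$. If $a^2\le p$, then $a^5p\le a^2(ap)\le pq$ by $(\beta4)$. So assume $a^2>p$, and let $b=a\limp p$. Then $ab\le p$, so $b<a$.

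By $(\beta2)$ and $(\beta3)$, at each tuple one of $R^+,R^-$ is at least $a$ and the other is at most $b$. Define a classical structure with the same domain and functions by letting $R$ hold where $R^+\ge a$. By induction on classical formulae $\chi$, we have $\chi^\dagger\ge a$ where $\chi$ holds and $\chi^\dagger\le b$ where it fails. So $T$ holds by $(\beta1)$, and $\psi$ defines an endless set $J$.

By safeness the sentence
\[
\exists x((\psi^\dagger(x)\cdot P(x))\lor p)
\]
has a value $c$, and $p\le c\le e$. Let $d\in J$, and choose $d'\in J$ with $S(d,d')$. By $(\beta6)$ we have $a^2P(d)\le P(d')q$, so
\[
a^3P(d)\le aP(d')q\le\psi^\dagger(d')P(d')q\le cq.
\]
As $J\ne\emptyset$, $(\beta5)$ now gives $a^4p\le cq$. For $d\notin J$ we have $a\psi^\dagger(d)P(d)\le ab\le p$. Together these show that $a^5((\psi^\dagger(d)P(d))\lor p)\le cq$ for every $d$. By residuation $a^5c\le cq$. Since $p\le c$, condition $(*)$ gives $a^5p\le pq$.\epf

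\begin{example}
If $T$ says that $Q(0)$ holds and that $Q(x)$ implies $S(x,sx)$ and $Q(sx)$, we may take $\psi=Q$. The sentence displayed in the proof is then not a subformula of $\varphi_T$, but it still has rank $1$. In general $\psi$ may be far more complex than $T$.
\end{example}

All our countermodels will have the following form.

\begin{proposition}\label{ruler}
Let $M$ be a classical structure and $C$ an \lgc{L}-chain. Let $p,q\in C$ and $P:M\to C$ satisfy, for all $d,d'\in M$,
\[
q\le e,\quad pq<p,\quad P(d)\le e,\quad p\le P(d)q,\quad\mbox{and}\quad P(d)=P(d')q\mbox{ if }S(d,d').
\]
Let $\langle R^+,R^-\rangle$ be $\langle e,p\rangle$ where $R$ holds and $\langle p,e\rangle$ elsewhere. Then $\beta$ has value $e$ under every assignment satisfying $\theta$. In particular, if $T$ holds in $M$, then $\varphi_T$ is defined and has value $p\limp pq<e$.
\end{proposition}
\pf Only $(\beta6)$ needs comment. If $S(d,d')$ holds, its two sides are equal. Otherwise its left side is at most $p$, and $p\le P(d')q$.\epf

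\section{Countermodels}

\subsection{A Family of Theorems}

Fix a two-counter machine for which it is undecidable whether it halts when started in state $0$ with counters $(n,0)$ \cite{Min}. Each state $i$ other than $\sy{halt}$ carries one instruction. An \emph{increment} adds $1$ to a counter and goes to a state $j$. A \emph{test} goes to $j$ if a counter is zero, and otherwise subtracts $1$ from it and goes to $j'$. We write $\overline n$ for the term $s^n0$.

The theory below describes a row of game trees with child relation $E$, in which $S$ links corresponding nodes of neighbouring trees. On the trees marked by $K$, the predicate $W$ records the winning positions. The machine serves only to bound the height of the trees.

\begin{definition}[$T_n$, $\varphi_n$]
$T_n$ is the universal closure of the conjunction of the following classical formulae, and $\varphi_n=\varphi_{T_n}$.
\begin{itemize}
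\item[(T1)] $\sy{Conf}_0(0,\overline n,0)$. For an increment of the first counter, $\sy{Conf}_i(l,x,y)\to\sy{Conf}_j(sl,sx,y)$. For a test of it, $\sy{Conf}_i(l,0,y)\to\sy{Conf}_j(sl,0,y)$ and $\sy{Conf}_i(l,sx,y)\to\sy{Conf}_{j'}(sl,x,y)$. Likewise for the second counter.
\item[(T2)] $\sy{Lev}(u,l)\land E(u,v)\to\sy{Lev}(v,sl)$ and $\lnot(\sy{Lev}(u,l)\land\sy{Conf}_{\sy{halt}}(l,x,y))$.
\item[(T3)] $S(u,v)\land E(u,w)\to E(v,\sy{next}\,w)\land S(w,\sy{next}\,w)$ and\\ $S(u,v)\land E(v,w)\to E(u,\sy{prev}\,w)\land S(\sy{prev}\,w,w)$.
\item[(T4)] $K(u)\land E(u,v)\to K(v)\land(W(u)\lor W(v))$ and\\ $K(u)\land W(u)\to E(u,\sy{move}\,u)\land\lnot W(\sy{move}\,u)$.
\item[(T5)] $\sy{Lev}(\sy{start},0)\land K(\sy{start})\land W(\sy{start})$.
\item[(T6)] $\sy{Lev}(u,0)\to(K(u)\land\lnot W(u))\lor(S(u,\sy{next}\,u)\land\sy{Lev}(\sy{next}\,u,0))$.
\end{itemize}
\end{definition}

\begin{proposition}\label{provable}
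If \lgc{L} satisfies $(*)$ and the machine halts on $n$, then $\varphi_n$ is a theorem of \fo{L}.
\end{proposition}
\pf Suppose it halts after $h$ steps, and work in a model of $T_n$. By (T1) and (T2), no $u$ satisfies $\sy{Lev}(u,\overline h)$. Let $\omega_0(u)$ be a contradiction, and let
\[
\omega_{j+1}(u)=\exists v(E(u,v)\land\lnot\omega_j(v)).
\]
By (T3) and induction on $j$, $S(u,v)$ implies $\omega_j(u)\leftrightarrow\omega_j(v)$.

By (T4), an element of $K$ is in $W$ iff it has a child outside $W$, and its children are in $K$. Hence, by induction on $j\le h$ using (T2), $K(u)$ and $\sy{Lev}(u,\overline{h-j})$ imply $W(u)\leftrightarrow\omega_j(u)$. The case $j=0$ is vacuous.

Let $\psi(u)=\sy{Lev}(u,0)\land\omega_h(u)$. By (T5), $\psi(\sy{start})$ holds. If $\psi(u)$ holds, then $K(u)\land\lnot W(u)$ fails, so (T6) gives $S(u,\sy{next}\,u)$ and $\psi(\sy{next}\,u)$. Thus $\psi$ defines an endless set, and Theorem \ref{ind} applies.\epf

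\subsection{Embeddings}

We need to compare values of formulae before we know that they are defined. Let $\overline C$ be the Dedekind--MacNeille completion of the chain $C$. For $u,v\in\overline C$, and with $a,b$ ranging over $C$, put
\[
u\cdot v=\sup\{ab:a\le u,\ b\le v\},\qquad u\to v=\sup\{a\to b:a\ge u,\ b\le v\}.
\]
These operations extend those of $C$ and are monotone, except that $\to$ is antitone on the left. In a structure $M$ over $C$, every formula now has values $|A|^M(\bar a)\in\overline C$. If all the infima and suprema involved are attained, these are the usual values in $C$.

The next definition adapts Keisler's sandwiches \cite{Kei} to many-valued structures.

\begin{definition}[$k$-Embedding]
Let $M,M'$ be structures over the same chain. A $0$-embedding is an injection $f:M\to M'$ that commutes with the functions and preserves the values of the predicates. A $(k+1)$-embedding is a $0$-embedding $f$ such that, for every finite $Z\subseteq M$, some $k$-embedding $g:M'\to M$ has $g(f(a))=a$ for all $a\in Z$.
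\end{definition}

By induction on $k$, isomorphisms are $k$-embeddings, and $(k+1)$-embeddings are $k$-embeddings.

\begin{lemma}\label{pres}
If $f:M\to M'$ is a $k$-embedding and $A$ has rank at most $k$, then $|A|^M(\bar a)=|A|^{M'}(f\bar a)$.
\end{lemma}
\pf The case $k=0$ is clear. Assume the claim for $k$. Then every $k$-embedding $f$ satisfies $|A|^M(\bar a)\le|A|^{M'}(f\bar a)$ for $A\in\Sigma_{k+1}$, and the reverse inequality for $A\in\Pi_{k+1}$. This follows by simultaneous induction on the generation of these sets, using monotonicity for the connectives and $f(M)\subseteq M'$ for the quantifiers.

Now let $f$ be a $(k+1)$-embedding, and choose a $k$-embedding $g$ with $gf\bar a=\bar a$. For $A\in\Sigma_{k+1}$ we get
\[
|A|^M(\bar a)\le|A|^{M'}(f\bar a)\le|A|^M(gf\bar a)=|A|^M(\bar a).
\]
The case $A\in\Pi_{k+1}$ is dual.\epf

\subsection{Trees}

We use alternating trees of the kind that separate the levels of the classical quantifier hierarchy (cf.\ \cite{CH}). For a non-empty set $I$, define sets $X_k\subseteq Y_k$ of words over $I\times\{0,1\}$, where $\epsilon$ is the empty word:
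\[
\begin{array}{ll}
X_0=\{\epsilon\},&X_{k+1}=\{\epsilon\}\cup\{(i,0)u:i\in I,\ u\in Y_k\},\\[2pt]
Y_0=\{\epsilon\}\cup(I\times\{0,1\}),\quad&Y_{k+1}=X_{k+1}\cup\{(i,1)u:i\in I,\ u\in X_k\}.
\end{array}
\]
These are trees with root $\epsilon$, in which the children of a word are its extensions by one letter. Their words have length at most $k+1$. Call a node of a tree \emph{winning} if it has a child that is not winning. By induction, the root of $Y_k$ is winning and the root of $X_k$ is not.

We regard trees as two-valued structures with the child relation and a constant for the root. Embeddings of trees therefore preserve length.

\begin{lemma}\label{trees}
If $I$ is infinite, the inclusion $X_k\subseteq Y_k$ is a $k$-embedding.
\end{lemma}
\pf Suppose that the immediate subtrees of two trees are paired by a bijection, and that each pair carries a $k$-embedding. These combine to a $k$-embedding of the whole trees. This follows by induction on $k$, choosing the maps back on each subtree separately.

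The lemma is clear for $k=0$. Assume it for $k$, and let $Z\subseteq X_{k+1}$ be finite. Choose a bijection $\pi:I\times\{0,1\}\to I\times\{0\}$ fixing the first letters of the words in $Z$. Define $g:Y_{k+1}\to X_{k+1}$ by $g(\epsilon)=\epsilon$ and $g(zu)=\pi(z)u$ for letters $z$. On each immediate subtree, $g$ is the identity of $Y_k$ or the inclusion $X_k\subseteq Y_k$. So $g$ is a $k$-embedding, and it fixes $Z$.\epf

\subsection{The Construction}

Suppose that \lgc{L} is not $m$-potent for any $m$, and that the machine halts on $n$ after exactly $h\ge3$ steps. For each $N\ge1$, choose an \lgc{L}-chain $C_N$ and $q_N\le e$ in it with $q_N^{N+2}<q_N^{N+1}$. Put $I=\{0,\ldots,N\}$, $X=X_{h-2}$, $Y=Y_{h-2}$ and $b=n+h+1$.

We define a finite structure $U_N$. Its elements are the \emph{numbers} $0,\ldots,b$ and the \emph{nodes} $(x,u)$ with $x\in I$ and $u\in Y$. The classical predicates hold in exactly the following cases:
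\begin{itemize}
\item $\sy{Conf}_i(l,y,z)$, if $l\le h$ and after $l$ steps the machine is in state $i$ with counters $(y,z)$;
\item $\sy{Lev}((x,u),l)$, if $u$ has length $l$;
\item $E((x,u),(x,v))$, if $v$ is a child of $u$;
\item $S((x,u),(x+1,u))$, if $x<N$;
\item $K(x,u)$, if $x\in\{0,N\}$;
\item $W(0,u)$, if $u$ is winning in $Y$, and $W(N,u)$, if $u\in X$ is winning in $X$.
\end{itemize}
The constant $0$ denotes $0$, and $\sy{start}=(0,\epsilon)$. We set $s(l)=l+1$ for numbers $l<b$, $\sy{next}(x,u)=(x+1,u)$ for $x<N$, and $\sy{prev}(x,u)=(x-1,u)$ for $x>0$. If $W(x,u)$ holds, then $\sy{move}(x,u)=(x,v)$ for a non-winning child $v$ of $u$, in $Y$ if $x=0$ and in $X$ if $x=N$. All other function values are $b$.

Make $U_N$ a structure over $C_N$ as in Proposition \ref{ruler}, with
\[
q=q_N,\qquad p=q_N^{N+1},\qquad P(x,u)=q_N^{N-x},\qquad P(l)=e\mbox{ for numbers }l.
\]
The five conditions of that proposition hold. All remaining predicates are constantly $e$.

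Now let $U$ and $C$ be the ultraproducts of the $U_N$ and the $C_N$ over a non-principal ultrafilter. We keep the same notation, so that $N$ is an infinite integer, $I=\{0,\ldots,N\}$ is an infinite set, and $X\subseteq Y$ are the trees over this $I$. A set or function is \emph{internal} if it is an ultraproduct of sets or functions. The $U_N$ are finite, so an internal $C$-valued function attains a minimum and a maximum on each non-empty internal subset of $U$. Minimising or maximising in one argument gives an internal function of the others.

Write $\st(x/N)\in[0,1]$ for the standard part of $x/N$. It does not change when $x$ changes by $1$. For real $\rho\in(0,1)$ define:
\[
\begin{array}{lcl}
M_\rho&=&\{0,\ldots,b\}\cup\{(x,u):u\in X\mbox{ or }\st(x/N)<\rho\},\\[2pt]
V_\rho&=&\{0,\ldots,b\}\cup\{(x,u):u\in X\mbox{ or }x\le\rho N\}.
\end{array}
\]
Each $M_\rho$ is a substructure of $U$ and each $V_\rho$ is an internal set. For $\rho<\sigma<\tau$ we have
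\[
M_\rho\subseteq V_\sigma\subseteq M_\tau.
\]
So $M_\rho$ is a row of trees that begins with copies of $Y$ and ends with copies of $X$, although neighbouring trees are always equal.

\begin{proposition}\label{false}
$T_n$ holds in $M_\rho$. Hence $\varphi_n$ is defined and not true in $M_\rho$.
\end{proposition}
\pf (T1) holds because times and counter values stay below $b$. (T2) holds because words have length less than $h$. (T3) holds by the definition of $\sy{next}$ and $\sy{prev}$. The tree at $0$ is $Y$ and the tree at $N$ is $X$, and $W$ marks their winning nodes, which gives (T4) and (T5). For (T6), a root $(x,\epsilon)$ with $x<N$ satisfies the second disjunct, and $(N,\epsilon)$ satisfies the first. Now apply Proposition \ref{ruler}.\epf

\begin{lemma}\label{move}
For $\rho<\tau$, the inclusion $M_\rho\subseteq M_\tau$ is an $(h-2)$-embedding.
\end{lemma}
\pf For $r\in[0,1]$, let $F^\rho_r$ be $Y$ if $r<\rho$ and $X$ otherwise. Let $\rho,\tau\in(0,1)$ be arbitrary, and let $f_r:F^\rho_r\to F^\tau_r$ be $k$-embeddings of trees, with $f_0$ and $f_1$ identities. We claim that the map $f:M_\rho\to M_\tau$ which fixes the numbers and sends $(x,u)$ to $(x,f_{\st(x/N)}(u))$ is a $k$-embedding.

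First, $f$ is a $0$-embedding. It respects $E$ and $\sy{Lev}$ because each $f_r$ is an embedding of trees. It respects $S$, $\sy{next}$ and $\sy{prev}$ because the same injection is used at $x$ and at $x+1$. It respects $K$, $W$, $\sy{move}$ and $\sy{start}$ because it is the identity at $0$ and $N$. The remaining symbols depend only on numbers and first coordinates.

For the inductive step, given a finite $Z\subseteq M_\rho$, choose for each $r$ a map back $g_r$ for the words occurring in $Z$ over $r$, with $g_0$ and $g_1$ identities. The induction hypothesis applies to the family $g_r$. This proves the claim.

For the inclusion, each $f_r$ is an identity or the inclusion $X\subseteq Y$. So Lemma \ref{trees} completes the proof.\epf

We can now prove the main lemma. The boundary between the two kinds of tree can be moved without changing values of low rank, and this lets us evaluate every quantifier over an internal set.

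\begin{lemma}\label{wit}
Each $M_\tau$ is $(h-3)$-witnessed.
\end{lemma}
\pf We prove the following by induction on formulae $A$ of rank at most $h-3$, for all $\sigma<\tau$ in $(0,1)$:
\begin{enumerate}
\item[(a)] on tuples from $V_\sigma$, the function $|A|^{M_\tau}$ is internal and $C$-valued;
\item[(b)] if $A$ begins with a quantifier, its infimum or supremum is attained in $M_\tau$, for all parameters from $M_\tau$.
\end{enumerate}
Atomic formulae are evaluated in $U$, so (a) holds for them, and it is preserved by the connectives.

Let $A=\forall yB$. Choose $\tau<\sigma'<\tau'<1$, and let $\bar a$ be a tuple from $M_\tau$. By Lemmas \ref{pres} and \ref{move}, the structures $M_\tau$ and $M_{\tau'}$ agree on both $A$ and $B$. Since $M_\tau\subseteq V_{\sigma'}\subseteq M_{\tau'}$, we get
\[
|A|^{M_\tau}(\bar a)=\inf_{d\in M_\tau}|B|^{M_{\tau'}}(d,\bar a)\ \ge\inf_{d\in V_{\sigma'}}|B|^{M_{\tau'}}(d,\bar a)\ \ge\ |A|^{M_{\tau'}}(\bar a)=|A|^{M_\tau}(\bar a).
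\]
So equality holds throughout. By (a) for $B$, $\sigma'$ and $\tau'$, the infimum over $V_{\sigma'}$ is a minimum and depends internally on $\bar a$. This gives (a) for $A$.

Let $d\in V_{\sigma'}$ attain this minimum. By Lemma \ref{move} there is an $(h-3)$-embedding $g:M_{\tau'}\to M_\tau$ fixing $\bar a$. Then $|B|^{M_\tau}(gd,\bar a)=|B|^{M_{\tau'}}(d,\bar a)=|A|^{M_\tau}(\bar a)$, which gives (b). The case of $\exists$ is dual.\epf

Propositions \ref{provable} and \ref{false} and Lemma \ref{wit} give the following.

\begin{theorem}[Lower Bound]\label{lower}
Let \lgc{L} be inductive. If the machine halts on $n$ after exactly $h\ge3$ steps, then the $\Sigma_1$ sentence $\varphi_n$ is a theorem of \fo{L}, but is defined and not true in some $(h-3)$-witnessed \lgc{L}-structure.
\end{theorem}

\section{Analytic Calculi}

\subsection{Local Calculi}

An impossibility theorem needs some restriction on calculi, since otherwise every theorem could be taken as an axiom. We ask only that the soundness of a derivation should not depend on formulae far more complex than those it contains. The \emph{rank} of a derivation is the greatest rank of a formula in it.

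\begin{definition}[Local Calculus]
A calculus for \fo{L} is local if there is a computable function $g$ such that every sentence with a derivation of rank $k$ is true in all $g(k)$-witnessed \lgc{L}-structures.
\end{definition}

The systems \fo{HL} and \fo{G\L} with cut are local with $g(k)=k$, by their usual soundness proofs. We show that locality is automatic for calculi presented in the ordinary way.

A \emph{schema} is a rule $A_1,\ldots,A_m\,/\,A_0$ between formulae. It is \emph{sound} if it preserves truth in each safe \lgc{L}-structure. Its \emph{instances} arise by uniformly substituting formulae for predicate symbols and terms for function symbols. The substituted expressions may have additional free variables not occurring in the schema, so eigenvariable conditions are expressed by the arities of the symbols. Call two formulae \emph{equivalent} if they have the same values in every structure in which both are defined.

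\begin{definition}[Finitely Schematic Calculus]
A calculus is finitely schematic if each line can be read as a propositional combination of the formulae in it, so that for some finite set of sound schemata: (1) the line asserting $A$ is read as a formula equivalent to $A$; (2) each axiom and rule application is read, up to equivalence, as an instance of one of the schemata, in which only propositional combinations of subformulae of the application are substituted.
\end{definition}

This covers sequent and hypersequent calculi with finitely many rules that are sound under the standard interpretation. A multiset variable becomes a predicate symbol standing for a product, and a side hypersequent becomes one standing for a disjunction.

\begin{proposition}\label{schem}
For a finitely schematic calculus there is a constant $c$ such that every sentence with a derivation of rank $k$ is true in all $(k+c)$-safe structures. In particular the calculus is local.
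\end{proposition}
\pf We first show that each sound schema preserves truth in $j$-safe structures for some $j$. Otherwise, take for each large $j$ a $j$-safe structure in which the schema fails, and form the ultraproduct of the domains and of the chains. Being an infimum or supremum is a first-order condition. So, by induction, the value function of each formula in the ultraproduct is the ultraproduct of its value functions. The ultraproduct is therefore safe and refutes the schema, a contradiction.

Fix $j$ that works for all the schemata and exceeds the ranks of their formulae. In a derivation of rank $k$, the substituted formulae have rank at most $k+1$. Substituting them into a quantifier-free formula gives a member of $\Sigma_{k+2}\cap\Pi_{k+2}$. So, by induction, substituting them into a formula of rank at most $j$ gives rank at most $k+j+2$.

Let $M$ be $(k+j+2)$-safe and consider an instance whose premises are true in $M$. Fix values for the additional variables, and reinterpret each symbol of the schema as the expression substituted for it. The resulting structure is $j$-safe and makes the premises of the schema true, so it makes the conclusion true. Hence the instance preserves truth in $M$, and we take $c=j+2$.\epf

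Hypersequents of \fo{G\L} compare sums of truth values, so they are naturally read in \lgc{A} rather than in \lgc{\L}. Let $\mathbf{A_\bot}$ be \lgc{A} with an extra constant $\bot$. Following \cite{MOG}, put $X^*=(X\lor\bot)\land e$ for atoms $X$, and
\[
\bot^*=\bot\land e,\qquad(A\to B)^*=A^*\limp B^*,\qquad(A\cdot B)^*=(A^*\cdot B^*)\lor\bot^*.
\]
Let $^*$ commute with the other connectives and the quantifiers. It preserves rank. A calculus for \fo{\L} is \emph{finitely schematic over $\mathbf{A_\bot}$} if it is finitely schematic for $\mathbf{A_\bot}$ once each formula $A$ is replaced by $A^*$.

\begin{theorem}[No Analytic Calculi]\label{main}
Let \lgc{L} be inductive, for example \lgc{A}, \lgc{\L}, \lgc{P} or \lgc{BL}. Consider a calculus that derives all theorems of \fo{L} and is local, or in particular finitely schematic. Then there is no total computable function $f$ such that every $\Sigma_1$ theorem $A$ has a derivation of rank at most $f(A)$. In particular, the calculus does not have the subformula property.

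For \lgc{\L}, the same holds for calculi that are finitely schematic over $\mathbf{A_\bot}$.
\end{theorem}
\pf Suppose $f$ exists, and let $g$ witness locality. Put $B(n)=\max\{g(k):k\le f(\varphi_n)\}$, a total computable function. If the machine halts on $n$ after $h$ steps, then $\varphi_n$ is a theorem, and so it is true in all $B(n)$-witnessed structures. By Theorem \ref{lower}, $h<B(n)+3$. So running the machine for $B(n)+3$ steps decides whether it halts, a contradiction.

For the last claim, Proposition \ref{schem} shows that if $\varphi_n$ has a derivation of rank $k$, then $\varphi_n^*$ is true in all $(k+c)$-safe $\mathbf{A_\bot}$-structures. Carry out the construction of Section 4.4 with $C_N$ the additive group $\mathbb R$, $\bot=-1$ and $q_N=-1/(N+2)$. All predicates take values in $[-1,0]$, and $p\cdot q=-1$. As in Proposition \ref{ruler}, $\alpha^*$ has value $0$ and $\varphi_n^*$ has value $q<0$. The structure is $(h-3)$-witnessed, so the same contradiction follows.\epf

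Thus \fo{G\L} cannot be made complete by allowing cuts of computably bounded rank, even after adding finitely many sound schematic rules.

\subsection{Extensions of \lgc{BL}}

\begin{theorem}[Dichotomy]\label{dich}
For an axiomatic extension \lgc{L} of \lgc{BL} the following are equivalent:
\begin{enumerate}
\item[(1)] \lgc{L} is $n$-potent for some $n$.
\item[(2)] Every theorem $F$ of \fo{L} has an \fo{HL}-proof consisting of propositional combinations of substitution instances of subformulae of $F$.
\item[(3)] Some local calculus derives all theorems of \fo{L} with computably bounded rank.
\end{enumerate}
\end{theorem}
\pf The proofs in (2) have rank at most one more than $F$, so (2) implies (3). Since \lgc{L} satisfies $(*)$, Theorem \ref{main} shows that (3) implies (1).

Assume (1), and suppose that $F$ has no proof as in (2). By Proposition \ref{henkin}, $F$ is defined and not true in a structure over some \lgc{L}-chain $C$. It suffices to embed $C$ in a complete \lgc{L}-chain, preserving existing infima and suprema. For then the structure becomes safe, the value of $F$ is unchanged, and $F$ is not a theorem.

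We recall the completion argument, for which see \cite{BiM}. A \lgc{BL}-chain is an ordinal sum of totally ordered Wajsberg hoops \cite{AM}, and by $n$-potency these components are finite. So each gap of $C$ lies between components. Fill each gap with one new point, forming a new two-element component. The result is a complete \lgc{BL}-chain containing $C$, with the same existing infima and suprema.

Infinitely many old components lie in every interval ending at a new point from below. So in a finitely generated subalgebra, each new point can be replaced by the least element of an unused old component in the same relative position. Hence every finitely generated subalgebra embeds in $C$, and the completion is an \lgc{L}-chain.\epf

\section{Approximate Herbrand Disjunctions for \fo{\L}}

Although cuts cannot be removed from proofs in \fo{\L}, they can be removed at the price of a small error. We now measure this price. Write $2_0(n)=n$ and $2_{k+1}(n)=2^{2_k(n)}$. Every elementary function is bounded by some $2_k$.

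\begin{definition}[Herbrand Modulus]
Let $\varphi=\exists\bar xA(\bar x)$ be a sentence with $A$ quantifier-free. For $n\ge1$, $\mu_\varphi(n)$ is the least number of tuples of terms $\bar t_i$ such that $\bigvee_iA(\bar t_i)$ has value at least $1-1/n$ in all structures over $[0,1]$, under all assignments.
\end{definition}

By the approximate Herbrand theorem \cite{BM}, $\mu_\varphi$ is everywhere finite iff $\varphi$ is true in all structures over $[0,1]$.

\begin{theorem}[Elementary Rates]\label{rates}
(1) If $\varphi$ is a theorem of \fo{\L}, then $\mu_\varphi$ is bounded by some $2_k$. (2) For every $k$ there is a theorem $\varphi$ of \fo{\L} with $\mu_\varphi(n)\ge2_k(n)$ for all large $n$.
\end{theorem}
\pf (1) We use Tait's calculus for classical logic, with conjunctions and disjunctions of any finite arity. In this calculus, a derivation of height $H$ whose cut formulae have syntax trees of depth at most $d$ can be made cut-free with height at most $2_{d'}(H)$, where $d'$ depends only on $d$ \cite{Tait,Sch}.

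Fix an \fo{H\L}-proof of $\varphi$, and let $m\ge1$. We translate each formula $B$ into classical formulae $[B]_i$, meaning that $B$ has value at least $i/m$ in a structure over $\{0,1/m,\ldots,1\}$. Let $[B]_0$ be true and $[B]_{m+1}$ false. For $1\le i\le m$, let $[e]_i$ be true and $[\bot]_i$ false. Using new predicates $R^1,\ldots,R^m$ for each $R$, put
\[
[R(\bar t)]_i=\bigvee_{j\ge i}R^j(\bar t),\qquad[\forall xB]_i=\forall x[B]_i,\qquad[\exists xB]_i=\exists x[B]_i.
\]
For a binary connective $\circ$, let $[B\circ B']_i$ be the disjunction of the formulae $[B]_j\land\lnot[B]_{j+1}\land[B']_l\land\lnot[B']_{l+1}$ with $(j/m)\circ(l/m)\ge i/m$. For subformulae of the fixed proof, these translations have depth bounded independently of $m$, and size polynomial in $m$.

We derive $[B]_{i+1}\to[B]_i$ for all these subformulae. This is a tautology unless $B$ begins with a quantifier, in which case it follows from the corresponding formula for the body. A truth assignment satisfying these implications gives each subformula a value in $\{0,1/m,\ldots,1\}$, compatibly with the connectives.

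Next we derive $[B]_m$ for each line $B$ of the proof, with the implications just derived as extra premises.
\begin{itemize}
\item Propositional axioms and rules become tautological consequences.
\item The translation of $\forall xB(x)\to B(t)$ follows tautologically from the formulae $\forall x[B(x)]_i\to[B(t)]_i$.
\item For the $\forall$ rule, the translated premise tautologically implies each formula $[G]_m\lor\lnot[B]_i\lor[B'(a)]_i$. The classical rule gives $[G]_m\lor\lnot[B]_i\lor\forall x[B'(x)]_i$. These formulae together tautologically imply the translated conclusion.
\item The axiom and rule for $\exists$ are dual.
\end{itemize}
A tautological consequence has a derivation of height polynomial in its size, with cuts only on its premises. So $\exists\bar x[A]_m$ has a derivation of height polynomial in $m$, with cuts of bounded depth.

After cut elimination the height is elementary in $m$ and the branching is polynomial, so the number of nodes is elementary in $m$. The instances of $[A]_m$ in this derivation form a tautology $\bigvee_i[A(\bar t_i)]_m$. Hence $\bigvee_iA(\bar t_i)$ has value $1$ in all structures over $\{0,1/m,\ldots,1\}$.

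Let $A$ contain at most $\ell\ge1$ occurrences of atoms. Rounding all atomic values down to multiples of $1/m$ changes the value of $A$ by at most $\ell/m$. Taking $m=\ell n$ proves (1).

\smallskip
(2) We use Orevkov's axioms for exponentiation and the method of shortening cuts \cite{Ore,Pud}. For $k\ge1$, let $T$ be the universal closure of the conjunction of
\[
F(x,0,sx),\qquad F(x,y,z)\land F(z,y,w)\to F(x,sy,w),
\]
\[
F(0,y_0,y_1)\land\cdots\land F(0,y_{k-1},y_k)\to S(y_0,sy_0).
\]
Let $J_0$ be the whole domain. Let $J_{i+1}$ consist of the $y$ such that for every $x\in J_i$ some $z\in J_i$ has $F(x,y,z)$. By the first two axioms, each $J_i$ contains $0$ and is closed under $s$. So for $y\in J_{i+1}$ there is $z\in J_i$ with $F(0,y,z)$. By the third axiom, the definable set $J_k$ is endless.

Hence $\varphi_T$ is a theorem by Theorem \ref{ind}. By the quantifier shifts of \fo{\L} \cite[Section 5.4]{Haj}, so is
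\[
\varphi=\exists\bar x((\beta^5\cdot p)\limp(p\cdot q)).
\]
Let $\ell$ be the length of $\bar x$, let $N\ge1$, and take fewer than $2_k(N)/\ell$ tuples of terms. Interpret them in $\mathbb N$, with $0$ and $s$ standard and the other function symbols and variables arbitrary. Some $g<2_k(N)$ is not the value of any of these terms. Define
\[
F(x,y,z)\ \mbox{ iff }\ z=x+2^y\mbox{ and }g\notin[x,z),\qquad S(x,y)\ \mbox{ iff }\ y=x+1\le N.
\]
The first axiom holds for $x\ne g$, and the second always holds. The third holds because its premise implies $2_k(y_0)\le g$, and so $y_0<N$.

Apply Proposition \ref{ruler} over $[0,1]$ with $q=1-1/(N+2)$, $p=q^{N+1}=1/(N+2)$ and $P(x)=q^{\max(N-x,0)}$, where powers refer to $\cdot$. At each of the given tuples $\beta$ has value $1$, so the matrix of $\varphi$ has value $1-1/(N+2)$. Therefore $\mu_\varphi(N+3)\ge2_k(N)/\ell$. Using $k+1$ in place of $k$ gives (2).\epf

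Part (1) also gives a way of showing that a valid sentence is unprovable.

\begin{corollary}
Replace the third axiom of $T$ above by
\[
G(0,0),\qquad G(x,y)\land F(0,y,z)\to G(sx,z),\qquad G(x,y)\to S(x,sx).
\]
Then $\varphi_T$ is true in all structures over $[0,1]$ but is not a theorem of \fo{\L}.
\end{corollary}
\pf In a model of $T$ we have $F(x,\overline j,s^{2^j}x)$ for all $j$, and hence $G(\overline j,\overline{2_j(0)})$. So the values of the numerals form an endless set $J$. The proof of Theorem \ref{ind} used $\psi^\dagger$ only as a function that is at least $a$ on $J$ and at most $b$ elsewhere, and for which the supremum $c$ exists. Over $[0,1]$ the characteristic function of $J$ will do, so $\varphi_T$ is true.

Now repeat the last argument with $g<2_N(0)$, letting $G(x,y)$ mean $y=2_x(0)\le g$. For the existential form $\varphi$ of $\varphi_T$ it gives $\mu_\varphi(N+3)\ge2_N(0)/\ell$. This is not bounded by any $2_k$, so $\varphi$ is not a theorem by Theorem \ref{rates}(1).\epf

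\section{Discussion}

The calculi of \cite{MOG} are analytic because linear inequalities can be combined without auxiliary formulae. We have seen that the group structure behind them has the opposite effect once quantifiers are added. A bounded set of truth values cannot both have a supremum and be closed under a fixed positive step, so safeness becomes an induction principle for all formulae. The failure of cut elimination found by Baaz and Metcalfe \cite{BM} is therefore not a defect of their rules. By Theorem \ref{main} it cannot be cured by any finite set of sound schemata.

Our theorem concerns local calculi. It does not exclude infinitary systems, such as the one for validity over $[0,1]$ studied in \cite{BM,Wei}. Nor does it exclude calculi whose rules preserve theoremhood without preserving truth in structures, unless they happen to be local. Theorem \ref{rates} constrains these too, since it mentions no calculus: any complete system for \fo{\L} must prove sentences whose Herbrand moduli exceed any given tower of exponentials of fixed height.

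Beyond \lgc{BL} the picture is incomplete. The logic \lgc{MTL} is not $n$-potent for any $n$ and has an analytic first-order calculus \cite{BCM}, while its extension $\mathbf{\Pi MTL}$ falls under Theorem \ref{main}. We do not know whether the dichotomy of Theorem \ref{dich} between subformulae and uncomputable rank holds for all extensions of \lgc{MTL}.

\end{document}
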